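\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Unique continuation for sublinear equations]{Unique continuation for sublinear elliptic equations: Sobolev coefficients, and the optimal integrability threshold}
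\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study unique continuation for equations modelled on
\[
-\dv(A\nabla u)=\lambda^+(x)(u^+)^{q-1}-\lambda^-(x)(u^-)^{q-1}\quad\text{in }\Omega\subset\R^N,
\]
where $q\in[1,2)$, $\lambda^\pm\ge c>0$ and $N\ge2$. The known results require coefficients which are Lipschitz continuous away from the vanishing point. We only assume that they are bounded and belong to $W^{1,N}$, so they may be discontinuous.

We obtain: (a) the strong unique continuation principle, with the sharp bound $2/(2-q)$ on the vanishing order; (b) unique continuation from sets of positive measure; (c) a doubling inequality for small solutions, with a constant independent of the solution; (d) unique continuation from the vertex of a cone, without boundary conditions. The exponent $N$ is optimal: (a) fails for a H\"older continuous $A$ which belongs to $W^{1,s}$ for every $s<N$.

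The proofs localize the two-parameter Weiss formulae of Soave and Terracini. This produces a positive definite, almost divergence-free tensor, and from it a reverse H\"older inequality for the energy density.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the unique continuation properties of solutions to
\begin{equation}\label{eq}
-\dv(A(x)\nabla u)=f(x,u)+b(x)\cdot\nabla u+V(x)u\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is open and connected, $N\ge2$, the matrix $A$ is uniformly elliptic, and $f(x,u)$ behaves like $|u|^{q-2}u$ near $u=0$, with $1\le q<2$. We ask how regular the coefficients have to be in order that non-trivial solutions cannot vanish to infinite order.

For linear equations in dimension $N\ge3$, the classical answer is Lipschitz continuity of $A$. It is sufficient \cite{AKS,GaLi,KoTa}, while H\"older continuity with every exponent less than one is not \cite{Pl,Ma}. The natural scale-invariant assumption on the drift, $b\in L^N$, is also insufficient: T. Wolff \cite{Wo} constructed, for $N\ge5$, a non-trivial solution of $\Delta u=b\cdot\nabla u$ with $b\in L^N$ and a zero of infinite order. In the plane, bounded measurable coefficients are enough \cite{Al}.

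The sublinear term cannot be treated as a potential, and its sign matters, since $u''=|u|^{q-2}u$ has non-trivial solutions vanishing on a half-line. With the sign in \eqref{eq}, N. Soave and T. Weth \cite{SoWe} proved the weak unique continuation principle. For $q>1$, A. R\"uland \cite{Ru} proved the strong one, and unique continuation from measurable sets. Both papers allow general nonlinearities, and assume that $A$ is Lipschitz continuous, that $f$ is of class $C^1$ in $x$ (in \cite{SoWe}, its primitive), that $V$ is bounded, and that $b=0$. For constant coefficients, N. Soave and S. Terracini \cite{SoTe} discovered that the vanishing order never exceeds
\[
\gamma:=\frac{2}{2-q},
\]
by means of a two-parameter family of Weiss-type functionals. See \cite{SoTo} for two different powers, and \cite{ArBa,BaMa} for parabolic equations. To our knowledge, the weakest assumption on the principal part considered so far is that of A. Banerjee and R. Manna \cite{BaMa}. For stationary solutions it reads $|\nabla A|\le C|x-x_0|^{\beta-1}$, where $\beta>0$ and $x_0$ is the vanishing point. They raise the problem of relaxing the regularity of the principal part, having in mind the regularity allowed by the linear parabolic theory.

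All these hypotheses are inherited from the linear case. We show that the elliptic sublinear problem has a different threshold, and we determine it in the Sobolev scale. We prove:
\begin{itemize}
\item strong unique continuation, and the bound $\gamma$ on the vanishing order, for coefficients in $W^{1,N}$ and drifts in $L^N$;
\item that the nodal set has zero measure;
\item a universal doubling inequality, and unique continuation from the vertex of a cone;
\item the failure of strong unique continuation in $W^{1,s}$, for every $s<N$.
\end{itemize}

\subsection{Statement of the main results}

Let $s^\pm:=\max\{\pm s,0\}$, and let $(s^\pm)^0$ denote the indicator function of $\{\pm s>0\}$. We assume the following.
\begin{itemize}
\item[(H1)] $A\in W^{1,N}_{\loc}(\Omega)$ is symmetric, bounded and uniformly elliptic.
\item[(H2)] For some $q_0=q\in[1,2)$ and $q_1,\dots,q_J>q$, with $J\ge0$,
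\[
f(x,s)=\sum_{j=0}^J\Big(\lambda_j^+(x)(s^+)^{q_j-1}-\lambda_j^-(x)(s^-)^{q_j-1}\Big),
\]
where $\lambda_j^\pm\in L^\infty(\Omega)\cap W^{1,N}_{\loc}(\Omega)$ and $\inf\lambda_0^\pm>0$.
\item[(H3)] $b,V\in L^N_{\loc}(\Omega)$. If $N=2$, then $b\in L^s_{\loc}(\Omega)$ for some $s>2$.
\end{itemize}
No sign is imposed on $\lambda_j^\pm$ for $j\ge1$. We set
\begin{equation}\label{def g}
g:=|\nabla A|+\sum_j\big(|\nabla\lambda_j^+|+|\nabla\lambda_j^-|\big)+|b|+|V|\in L^N_{\loc}(\Omega).
\end{equation}
As in \cite{SoWe,Ru}, a \emph{solution} is a weak solution in $H^1_{\loc}(\Omega)\cap L^\infty_{\loc}(\Omega)$. Solutions are continuous (Lemma \ref{lem: reg}), and we write $Z(u):=\{u=0\}$.

\begin{definition}
The \emph{vanishing order} of $u$ at $x_0\in Z(u)$ is
\[
\cV(u,x_0):=\sup\Big\{\beta\ge0:\ \limsup_{r\to0^+}\frac1{r^{N+q\beta}}\int_{B_r(x_0)}|u|^q<+\infty\Big\}.
\]
\end{definition}

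By H\"older's inequality, an upper bound on $\cV$ also bounds the orders defined through $L^2$ averages or suprema.

\begin{theorem}[Strong unique continuation]\label{thm: main}
Assume (H1)--(H3), and let $u\not\equiv0$ solve \eqref{eq}. Then
\[
\cV(u,x_0)\le\frac2{2-q}\qquad\text{for every }x_0\in Z(u).
\]
In particular, a solution with a zero of infinite order vanishes identically.
\end{theorem}

The bound is attained by the homogeneous solutions constructed in \cite{SoTe}.

\begin{theorem}[Measure of the nodal set]\label{thm: measure}
Assume (H1)--(H3), and let $u\not\equiv0$ solve \eqref{eq}. Then $Z(u)$ has zero Lebesgue measure.
\end{theorem}

Behind these results there is a Harnack-type property of small solutions, which holds however fast they oscillate.

\begin{theorem}[Universal doubling]\label{thm: doubling}
Assume (H1)--(H3). There exist $\delta,C>0$, depending only on $N$, on the exponents $q_j$, and on the upper and lower bounds in (H1)--(H2), with the following property. If $u$ solves \eqref{eq}, $r\le1$, $B_{3r}(x_0)\subset\Omega$, and
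\[
\|g\|_{L^N(B_{3r}(x_0))}\le\delta,\qquad |u|\le\delta r^\gamma\quad\text{in }B_{3r}(x_0),
\]
then
\[
\int_{B_r(x_0)}|u|^q\le C\int_{B_{r/2}(x_0)}|u|^q.
\]
\end{theorem}

\begin{theorem}[Unique continuation from a cone]\label{thm: cone}
Assume (H1)--(H3). Let $\cC\subset\Omega$ be an open circular cone of finite height with vertex $x_0\in\overline\Omega$, and suppose that $g\in L^N(\cC)$. If $u$ solves \eqref{eq} and, for every $k$,
\[
u(x)=O(|x-x_0|^k)\qquad\text{as }x\to x_0,\ x\in\cC,
\]
then $u\equiv0$ in $\Omega$.
\end{theorem}

Thus, when $g\in L^N(\Omega)$, strong unique continuation holds at every boundary point of a Lipschitz domain, with no boundary condition. For harmonic functions this is false, as $\operatorname{Re}\exp(-z^{-1/2})$ shows in a half-plane.

Finally, the exponent $N$ in (H1) cannot be lowered.

\begin{theorem}[Optimality]\label{thm: example}
Let $N\ge2$ and $1\le q<2$. There exist a ball $B$ centered at $0$, a function $a:B\to[1/2,2]$ with
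\[
a\in C^{0,\alpha}(B)\cap W^{1,s}(B)\qquad\text{for every }\alpha<1\text{ and }s<N,
\]
and a solution $0\not\equiv u\in C^1(B)$ of $-\dv(a\nabla u)=(u^+)^{q-1}-(u^-)^{q-1}$, such that $u(x)=O(|x|^k)$ for every $k$.
\end{theorem}

\begin{remark}
By Wolff's example, Theorem \ref{thm: main} becomes false for $N\ge5$ if $f$ is removed from \eqref{eq}, even in its qualitative form. Theorem \ref{thm: example} shows the opposite effect for $N=2$: the sublinear term destroys a property which the linear equation has.

Let us also indicate the limits of our results. Theorem \ref{thm: example} concerns the strong principle only. We do not treat the nonlinearities of \cite{SoWe,Ru} which are not of the form (H2), nor the regularity in time for the parabolic problem in \cite{BaMa}.
\end{remark}

\paragraph{\textbf{Structure of the paper.}} The starting point is the key idea of \cite{SoTe}. The Dirichlet energy and the potential have different homogeneities, $2$ and $q$. Hence the Pohozaev and the energy identities can be combined in a whole range of ways, indexed in \cite{SoTe} by a degree and by a parameter $t\in[q,2]$. In Section \ref{sec: pre} we do this for arbitrary vector fields. For $t$ strictly between $q$ and $2$, we obtain an almost divergence-free tensor comparable with the identity matrix times the energy density
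\[
e:=|\nabla u|^2+|u|^q.
\]

The coefficients produce errors of the form $\int g\,e$, so we need to control $e$ in $L^{N/(N-1)}$. Elliptic regularity gives no such control which is uniform for small solutions, since these oscillate on the small scale $|u|^{1/\gamma}$. In Section \ref{sec: rh} we obtain it from the positivity of the tensor. That positivity improves integrability is known from the work of Fabes and Stroock \cite{FaSt} and of Serre \cite{Se}; duality with fully nonlinear equations is used for this purpose in \cite{GuRaSc}. Here the divergence is small only after averaging over a length which depends on the point and on the solution.

Section \ref{sec: doubling} contains the doubling inequality. In Section \ref{sec: ucp} we prove Theorems \ref{thm: main}, \ref{thm: measure} and \ref{thm: cone}; the sharp order comes from the choice $t=2$. Theorem \ref{thm: example} is proved in Section \ref{sec: example}.

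\section{Preliminaries}\label{sec: pre}

\subsection{Regularity and scaling}

We use the following form of the Calder\'on--Zygmund theory for coefficients with small mean oscillation \cite{DiF,ByWa}, which applies by the Poincar\'e inequality. Let $\Lambda^{-1}I\le A\le\Lambda I$, $L:=\dv(A\nabla\,\cdot)$ and $1<m<\infty$. If $\|\nabla A\|_{L^N(B_2)}$ is small in terms of $N,\Lambda,m$, then $L:W^{1,m}_0(B_2)\to W^{-1,m}(B_2)$ is invertible, with $\|L^{-1}\|\le C(N,\Lambda,m)$, and
\begin{equation}\label{CZ}
\|v\|_{W^{1,m}(B_1)}\le C\big(\|Lv\|_{W^{-1,m}(B_2)}+\|v\|_{L^1(B_2)}\big)\qquad\text{for }v\in W^{1,m}(B_2).
\end{equation}

\begin{lemma}\label{lem: reg}
Any solution of \eqref{eq} belongs to $W^{1,m}_{\loc}$ for every $m<\infty$, and to $W^{2,s}_{\loc}$ for every $s<N$.
\end{lemma}

\begin{proof}
Fix $m\ge2$ and rescale a small ball to $B_2$. By (H3) and the H\"older and Sobolev inequalities, $b\cdot\nabla$ has small norm from $W^{1,m}_0$ to $W^{-1,m}$, and from $H^1_0$ to $H^{-1}$. So $L+b\cdot\nabla$ is invertible in both settings. For $\chi\in C_c^\infty(B_2)$,
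\[
(L+b\cdot\nabla)(\chi u)=\chi(L+b\cdot\nabla)u+2\dv(uA\nabla\chi)-uL\chi+u\,b\cdot\nabla\chi.
\]
The right hand side lies in $L^N+\dv L^\infty\subset W^{-1,m}$, whence $\chi u\in W^{1,m}$. It follows that $Lu$ and $|\nabla A||\nabla u|$ are in $L^s_{\loc}$ for $s<N$. The second claim follows by applying \eqref{CZ}, with exponent $s$, to the difference quotients of $u$.
\end{proof}

We now isolate the structure which is preserved by scaling. Fix $\bar q\in(q,2)$ and $\Lambda\ge1$.

\begin{definition}\label{def: adm}
A function $u$ is \emph{$\delta$-admissible} in a closed ball if, in a neighborhood of it, $u\in W^{2,s}$ for every $s<N$, and there exist a symmetric matrix $A\in W^{1,N}$ and functions $F_u\in W^{1,N}$, $f_u$, $g$, with $\|g\|_{L^N}\le\delta$, such that a.e.
\begin{gather*}
\Lambda^{-1}I\le A\le\Lambda I,\qquad|\nabla A|\le g,\qquad|\dv(A\nabla u)+f_u|\le g\sqrt e,\\
\Lambda^{-1}|u|^q\le F_u\le\Lambda|u|^q,\qquad|f_u|\le\Lambda|u|^{q-1},\qquad uf_u\le\bar qF_u,\qquad|\nabla F_u-f_u\nabla u|\le g|u|^q.
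\end{gather*}
\end{definition}

\begin{remark}\label{rem: adm}
For every $\bar q\in(q,2)$, a solution of \eqref{eq} satisfies these inequalities wherever $|u|$ is smaller than a constant, which depends only on $\bar q$, the $q_j$ and the bounds in (H2). One takes $g$ as in \eqref{def g}, $f_u=f(x,u)$, $F_u=\int_0^uf(x,s)\,ds$, and $\Lambda$ large. Indeed, the terms with $j\ge1$ contribute $o(|u|^q)$ to $F_u$ and to $uf_u$, and $|u|\le\sqrt e$ if $|u|\le1$.
\end{remark}

Since $2\gamma-2=q\gamma$, admissibility is preserved, with the same constants, by the scaling
\[
u_{x_0,r}(x):=r^{-\gamma}u(x_0+rx),
\]
under which $g$ becomes $r\,g(x_0+rx)$. We set
\[
d:=N+q\gamma=N-2+2\gamma,\qquad\text{so that}\qquad\int_{B_1}|u_{x_0,r}|^q=r^{-d}\int_{B_r(x_0)}|u|^q.
\]
From now on $c$ and $C$ depend only on $N,q,\bar q,\Lambda$ and on parameters explicitly fixed. They never depend on $u$ or on $\delta$.

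We shall use twice the following absorption lemma, see \cite{Si}.

\begin{lemma}\label{lem: abs}
Let $w\in L^m(B_2)$, $m\ge1$, $a\ge0$ and $K>1$. There exist $\eta_0,C>0$, depending only on $N,a,K$, such that, if
\[
r^a\|w\|_{L^m(B_r(x))}\le\eta_0r^a\|w\|_{L^m(B_{Kr}(x))}+\Gamma\qquad\text{whenever }B_{Kr}(x)\subset B_2,
\]
then $\|w\|_{L^m(B_1)}\le C\Gamma$.
\end{lemma}

\begin{proof}
Let $S<\infty$ be the supremum of the left hand side over these balls. Cover $B_r(x)$ by a bounded number of balls of radius $r(K-1)/K^2$ centered in it, and apply the assumption to each. This gives $S\le C(\eta_0S+\Gamma)$. So $S\le C\Gamma$ for small $\eta_0$, and we conclude by covering $B_1$.
\end{proof}

\begin{lemma}\label{lem: local}
Let $m>N$, and let $\delta$ be small in terms of $m$. If $u$ is $\delta$-admissible in $\overline{B_2}$, then
\begin{equation}\label{W1m}
\|u\|_{L^\infty(B_1)}+\|\nabla u\|_{L^m(B_1)}\le C\big(1+\|u\|_{L^q(B_2)}\big).
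\end{equation}
If $u$ is $\delta$-admissible in $\overline{B_R(x)}$, then
\begin{equation}\label{sup}
|u(x)|\le C\big(E^{\gamma/d}+R^{-N/q}E^{1/q}\big),\qquad\text{where }E:=\int_{B_R(x)}|u|^q.
\end{equation}
\end{lemma}

\begin{proof}
For every $\eta>0$ we have $|Lu|\le C_\eta+\eta|u|+g(1+|u|+|\nabla u|)$. Let $B_{2r}(x)\subset B_2$, and apply \eqref{CZ} to $u(x+r\,\cdot)$. By the embedding $L^{Nm/(N+m)}\subset W^{-1,m}$ and the Poincar\'e inequality, we obtain, with $a=N+1-N/m$,
\[
r^a\|\nabla u\|_{L^m(B_r(x))}\le C(\eta+\delta)r^a\|\nabla u\|_{L^m(B_{2r}(x))}+C_\eta\big(1+\|u\|_{L^1(B_2)}\big).
\]
Lemma \ref{lem: abs} and Morrey's inequality give \eqref{W1m}. By scaling, $|u(x)|\le C(r^\gamma+r^{-N/q}E^{1/q})$ for $0<r\le R/2$. Letting $r\to\min\{R/2,E^{1/d}\}$, we find \eqref{sup}.
\end{proof}

\subsection{Weiss-type identities}

Let $u$ be admissible, and write $\xi:=A\nabla u$ and $Q:=\xi\cdot\nabla u$. All test functions below have compact support in the neighborhood appearing in Definition \ref{def: adm}.

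\begin{lemma}
For every vector field $X$ and every function $\psi$ of class $W^{1,N}\cap L^\infty$,
\begin{gather}
\Big|\int\langle DX\,\xi,\nabla u\rangle-\Big(\frac Q2-F_u\Big)\dv X\Big|\le C\int g\,e\,|X|,\label{poho}\\
\Big|\int\psi\,(Q-uf_u)\Big|\le C\int|u|\sqrt e\,\big(|\nabla\psi|+g|\psi|\big).\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
We multiply $\dv\xi+f_u$ by $X\cdot\nabla u$ and by $\psi u$, and integrate by parts. This is allowed because $\nabla u$, $\xi$ and $Q$ belong to $W^{1,s}\cap L^m$ for all $s<N$ and $m<\infty$. The second choice gives \eqref{energy}. For the first, we use that
\[
\xi\cdot\nabla(X\cdot\nabla u)=\langle DX\,\xi,\nabla u\rangle+\tfrac12X\cdot\nabla Q+O(g\,e|X|),\qquad f_uX\cdot\nabla u=X\cdot\nabla F_u+O(g\,e|X|).\qedhere
\]
\end{proof}

We now take $t:=(\bar q+2)/2\in(\bar q,2)$, and define the symmetric tensor
\[
T:=\xi\otimes\xi+\Big[\Big(\frac1t-\frac12\Big)Q+F_u-\frac1t\,uf_u\Big]A.
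\]
The coefficient of $Q$ is positive because $t<2$, and $F_u-uf_u/t\ge(1-\bar q/t)F_u$. Hence there are constants $0<c_1<c_2$ such that
\begin{equation}\label{T pos}
c_1\,e\,I\le T\le c_2\,e\,I.
\end{equation}

\begin{corollary}
For every Lipschitz vector field $Y$ and every Lipschitz field $H$ of symmetric matrices,
\begin{equation}\label{tensor}
\int\tr(TH)\le C\int\Big(e\,|DY-H|+|u|\sqrt e\,|\nabla H|+g\,e\,|Y|+g\,|u|\sqrt e\,|H|\Big).
\end{equation}
\end{corollary}

\begin{proof}
Take $X=AY$, so that $DX=AH+O(|DY-H|+g|Y|)$. Up to errors allowed in \eqref{tensor}, the integrand in \eqref{poho} is $\langle H\xi,\xi\rangle-(Q/2-F_u)\tr(AH)$. Adding the integrand in \eqref{energy} with $\psi=\tr(AH)/t$, we obtain $\tr(TH)$.
\end{proof}

\section{Higher integrability of the energy density}\label{sec: rh}

The aim of this section is the following estimate. Unlike \eqref{W1m}, it has no additive constant, so it remains informative for small solutions.

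\begin{proposition}\label{prop: rh}
There exist $p>N/(N-1)$ and $\delta,C>0$ such that, if $u$ is $\delta$-admissible in $\overline{B_2}$, then
\[
\|e\|_{L^p(B_1)}\le C\int_{B_2}\big(|u|^q+u^2\big).
\]
\end{proposition}

\subsection{Construction of test functions}

Let
\[
\cP(H):=\inf\{\tr(BH):\ c_1I\le B\le c_2I\}
\]
be the minimal Pucci operator. It is concave and superadditive, and $\tr(TH)\ge e\,\cP(H)$ by \eqref{T pos}. We use the following theorem of Escauriaza \cite{Es}; see also \cite[Section 3]{CCKS}. \emph{There exists $p'\in(1,N)$, depending on $N$ and $c_2/c_1$, such that for every $h\in L^{p'}(B_5)$ the equation $\cP(D^2\phi)=h$ has a strong solution in $B_5$ with $\|\phi\|_{W^{2,p'}(B_4)}\le C\|h\|_{L^{p'}(B_5)}$.}

We let $p$ be the conjugate exponent of $p'$. We denote by $\cM$ the uncentered Hardy--Littlewood maximal operator, acting on functions defined in $B_4$ and extended by zero. The next lemma is a variant of the iteration of Rubio de Francia \cite{RdF}.

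\begin{lemma}\label{lem: barrier}
There exists $c_3>0$ such that, for every $h\in L^{p'}(B_4)$, there is $\phi$ with $\|\phi\|_{W^{2,p'}(B_4)}\le C\|h\|_{L^{p'}}$ and
\[
\cP(D^2\phi)\ge h+c_3\,\cM(|D^2\phi|)\qquad\text{a.e. in }B_4.
\]
\end{lemma}

\begin{proof}
By the quoted theorem, we can solve $\cP(D^2\phi_0)=h$ and $\cP(D^2\phi_{j+1})=c_3\cM(|D^2\phi_j|)$ in $B_4$. As $\cM$ is bounded on $L^{p'}$, for $c_3$ small we have $\|\phi_{j+1}\|_{W^{2,p'}(B_4)}\le\frac12\|\phi_j\|_{W^{2,p'}(B_4)}$. Since $\cP$ is superadditive and $\cM$ is subadditive, $\phi:=\sum_j\phi_j$ has the required properties.
\end{proof}

\subsection{Averaging at the scale of the oscillations}

\begin{lemma}\label{lem: weak rh}
For every $\eta>0$ there exist $\delta,C_\eta>0$ such that, if $u$ is $\delta$-admissible in $\overline{B_5}$, then
\[
\|e\|_{L^p(B_1)}\le\eta\|e\|_{L^p(B_5)}+C_\eta\int_{B_5}\big(|u|^q+u^2\big).
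\]
\end{lemma}

\begin{proof}
We use Lemma \ref{lem: local} with $m=\max\{2p,N+1\}$. Let $\eps\in(0,1/2)$ be a constant, which will be fixed in Step 1 independently of $u$, $\eta$ and $\delta$.

Suppose that $|u|^{1/\gamma}>\eps^2/20$ at some point of $B_4$. Then $\int_{B_5}|u|^q\ge c$ by \eqref{sup}, while $\|e\|_{L^p(B_1)}\le C(1+\int_{B_2}u^2)$ by \eqref{W1m}, and the lemma follows. So we can assume that
\begin{equation}\label{small}
|u|^{1/\gamma}\le\eps^2/20\qquad\text{in }B_4.
\end{equation}

\emph{Step 1) An estimate for averages of $e$.} For $0<\ell_0<\eps/20$, let
\[
\ell(x):=\max\Big\{\ell_0,\ \max_{y\in\overline{B_3}}\big(\eps^{-1}|u(y)|^{1/\gamma}-\eps|x-y|\big)\Big\}.
\]
This function is $\eps$-Lipschitz, and $\ell_0\le\ell\le\eps/20$. Since $1/\gamma=1-q/2$,
\begin{equation}\label{u ell}
|u|^{1/\gamma}\le\eps\ell\qquad\text{and}\qquad|u|\le\eps\ell\sqrt e\qquad\text{in }B_3.
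\end{equation}
Fix $0\le\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$, and define
\[
\cK v(x):=\int v(x+\ell(x)z)\,\varphi(z)\,dz,\qquad x\in B_3.
\]
Let $0\le h\in L^{p'}(B_4)$, let $\phi$ be given by Lemma \ref{lem: barrier}, and set
\[
Y_0:=\cK(\nabla\phi),\qquad H_0:=\cK(D^2\phi),\qquad v:=\cM(|\nabla\phi|),\qquad w(x):=\frac1{|B_{\ell(x)}|}\int_{B_{\ell(x)}(x)}|D^2\phi|.
\]
The fields $Y_0$ and $H_0$ are Lipschitz in $B_3$, and
\begin{equation}\label{fields}
|DY_0-H_0|\le C\eps w,\qquad\ell|\nabla H_0|\le Cw,\qquad|Y_0|+\ell|H_0|\le Cv,
\end{equation}
with $C$ independent of $\eps$ and $\ell_0$. The first bound is the chain rule together with $|\nabla\ell|\le\eps$. Those on $\nabla H_0$ and $H_0$ follow by letting one derivative fall on the kernel. Moreover $\cM(|D^2\phi|)\ge w(x)$ in $B_{\ell(x)}(x)$, so by Jensen's inequality
\[
\cP(H_0)\ge\cK\big(\cP(D^2\phi)\big)\ge\cK h+c_3w.
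\]

Take $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ in $B_2$. We apply \eqref{tensor} to $Y=\chi Y_0$ and $H=\chi H_0$. By \eqref{u ell} and \eqref{fields},
\[
\int\chi\,e\,(\cK h+c_3w)\le C\eps\int\chi\,e\,w+C\int_{B_3}(1+g)\,e\,v.
\]
We fix $\eps$ so that $C\eps\le c_3$. Define $p_1\in(1,p)$ and $p_2$ by
\[
\frac1{p_1}=\frac1p+\frac1N,\qquad\frac1{p_2}=\frac1{p'}-\frac1N=1-\frac1{p_1}.
\]
By the Sobolev inequality, $\|v\|_{L^{p_2}}\le C\|h\|_{L^{p'}}$. Hence H\"older's inequality gives
\begin{equation}\label{dual}
\int_{B_2}e\,\cK h\le C\,\Xi\,\|h\|_{L^{p'}},\qquad\text{where }\Xi:=\|e\|_{L^{p_1}(B_3)}+\delta\|e\|_{L^p(B_3)}.
\end{equation}

\emph{Step 2) Removing the averages.} Let $G:=B_1\cap\{\ell>\ell_0\}$. For $x\in G$, let $y$ realize the maximum in the definition of $\ell(x)$. Then $\ell(y)\le\ell(x)+\eps|x-y|=\eps^{-1}|u(y)|^{1/\gamma}\le\ell(y)$, so equality holds. With $r:=\ell(y)/\eps$ we thus have
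\[
|u(y)|=(\eps^2r)^\gamma,\qquad x\in B_r(y),\qquad\ell_0/\eps\le r\le1/20.
\]
In particular $B_{10r}(y)\subset B_2$. In this ball $\ell\le11\eps r$, hence $|u|\le Cr^\gamma$ by \eqref{u ell}. We apply \eqref{W1m} to $u_{y,5r}$, and \eqref{sup} in $B_r(y)$, obtaining
\begin{equation}\label{two sided}
\int_{B_{5r}(y)}e^p\le Cr^{N+q\gamma p},\qquad\int_{B_r(y)}e\ge c\,r^{N+q\gamma}.
\end{equation}
By Vitali's lemma, among these balls there are finitely many disjoint ones $B_{r_i}(y_i)$ such that the balls $B_{5r_i}(y_i)$ cover $G$. Let
\[
\Sigma:=\sum_ir_i^{N+q\gamma p},\qquad h:=\cM\Big(\sum_ir_i^{q\gamma(p-1)}\mathbf 1_{B_{r_i}(y_i)}\Big).
\]
Then $\|h\|_{L^{p'}}\le C\Sigma^{1/p'}$, and $h\ge2^{-N}r_i^{q\gamma(p-1)}$ in $B_{2r_i}(y_i)$. Since $\ell\le2\eps r_i\le r_i$ in $B_{r_i}(y_i)$, the same lower bound holds for $\cK h$ in $B_{r_i}(y_i)$. So \eqref{dual} and \eqref{two sided} give $\Sigma\le C\,\Xi\,\Sigma^{1/p'}$, and therefore
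\[
\|e\|_{L^p(G)}\le C\Sigma^{1/p}\le C\,\Xi.
\]
As $\ell_0\to0$, the sets $G$ increase to a set containing $B_1\cap\{u\ne0\}$. Since $e=0$ a.e. in $\{u=0\}$, we conclude that $\|e\|_{L^p(B_1)}\le C\,\Xi$.

\emph{Step 3) Conclusion.} By interpolation, for $\delta$ small,
\[
C\,\Xi\le\frac\eta2\|e\|_{L^p(B_3)}+C_\eta\int_{B_3}e.
\]
We take in \eqref{energy} the square of a cut-off function between $B_3$ and $B_4$. Since $u^2\le|u|^q\le e$ by \eqref{small}, Young's and H\"older's inequalities give
\[
\int_{B_3}e\le C\int_{B_4}|u|^q+C\delta\|e\|_{L^p(B_4)}.
\]
The lemma follows by choosing $\delta$ small in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: rh}]
Let $B_{5r}(x)\subset B_2$ and $a=2+N/p'$. Lemma \ref{lem: weak rh}, applied to $u_{x,r}$, yields
\[
r^a\|e\|_{L^p(B_r(x))}\le\eta r^a\|e\|_{L^p(B_{5r}(x))}+C_\eta\int_{B_2}\big(|u|^q+u^2\big).
\]
We conclude by Lemma \ref{lem: abs}.
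\end{proof}

\begin{corollary}\label{cor: rh}
If $\delta$ is small and $u$ is $\delta$-admissible in $\overline{B_{2r}(x)}$, then
\begin{gather}
r\,\Big\|e+\frac{u^2}{r^2}\Big\|_{L^{N/(N-1)}(B_r(x))}\le C\int_{B_{2r}(x)}\Big(|u|^q+\frac{u^2}{r^2}\Big),\label{rh1}\\
\int_{B_r(x)}\Big(1+\frac{r\,g}{\delta}\Big)\Big(e+\frac{u^2}{r^2}\Big)\le C\int_{B_{2r}(x)}\Big(|u|^q+\frac{u^2}{r^2}\Big).\label{rh2}
\end{gather}
\end{corollary}

\begin{proof}
By scaling, let $r=1$. Estimate \eqref{rh1} follows from Proposition \ref{prop: rh} and the embedding $W^{1,1}\subset L^{N/(N-1)}$, applied to $u^2$. H\"older's inequality then gives \eqref{rh2}.
\end{proof}

\section{The doubling inequality}\label{sec: doubling}

\begin{proposition}\label{prop: doubling}
For every $\theta\in(0,1)$ there exist $\delta,\eps_0,C>0$ such that, if $u$ is $\delta$-admissible in $\overline{B_2}$ and $\int_{B_2}|u|^q\le\eps_0$, then
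\[
\int_{B_1}|u|^q\le C\int_{B_\theta}|u|^q.
\]
\end{proposition}

\begin{proof}
\emph{Step 1) A weighted estimate.} Let $\sigma\in[1,2]$, $\omega(x):=(\sigma^2-|x|^2)^+$ and $k\ge3$. We use \eqref{tensor} with
\[
Y=-\omega^kx,\qquad H=2k\,\omega^{k-1}x\otimes x,\qquad\text{so that}\qquad DY-H=-\omega^kI.
\]
By \eqref{T pos}, and since $\omega\le4$,
\[
2kc_1\int|x|^2\omega^{k-1}e\le C_0\int\omega^{k-1}e+C_k\int\omega^{k-2}|u|\sqrt e+C_k\int g\,\omega^k\Big(e+\frac{u^2}{\omega^2}\Big),
\]
where all integrals are over $B_\sigma$, and $C_0$ is independent of $k$. We fix $k$ with $2kc_1(\theta/2)^2\ge C_0+1$. By Young's inequality,
\[
\int\omega^{k-1}e\le C\int_{B_{\theta/2}}e+C\int_{B_\sigma}u^2+C\int g\,\omega^k\Big(e+\frac{u^2}{\omega^2}\Big).
\]
Cover $B_\sigma$ by Whitney balls $B_{r_i}(x_i)$, with $r_i=(\sigma-|x_i|)/4$, whose doubles have bounded overlap. In each double, $\omega$ is comparable with $r_i$. Summing \eqref{rh2} over these balls, we find
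\[
\int g\,\omega^k\Big(e+\frac{u^2}{\omega^2}\Big)\le C\delta\int\omega^{k-1}e+C\delta\int_{B_\sigma}u^2.
\]
For $\delta$ small the first term is absorbed. Using \eqref{rh2} also in $B_{\theta/2}$, we arrive at
\begin{equation}\label{outer}
\int\omega^{k-1}|u|^q\le C\int_{B_\theta}|u|^q+C\int_{B_\sigma}u^2.
\end{equation}

\emph{Step 2) A De Giorgi iteration.} Let $E(\rho):=\int_{B_\rho}|u|^q$ and $\eps_0\le1$. Let $1\le\rho<\rho+2h\le2$ and $\sigma=\rho+h$. We apply \eqref{sup} with $R=h$. Since $\gamma/d<1/q$, $(2-q)\gamma=2$ and $2-q\le q$,
\[
|u|^{2-q}\le Ch^{-N}E(\rho+2h)^{2/d}\qquad\text{in }B_\sigma.
\]
As $\omega\ge h$ in $B_\rho$, estimate \eqref{outer} gives
\begin{equation}\label{iter}
E(\rho)\le Ch^{-(N+k)}\Big(E(\theta)+E(\rho+2h)^{1+2/d}\Big).
\end{equation}
We claim that $E(3/2)^{1+2/d}\le E(\theta)$. Suppose not, and set $E_j:=E(3/2+2^{-j-1})$. Then $E(\theta)<E_j^{1+2/d}$ for every $j$, so that
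\[
E_{j+1}\le C\,2^{(N+k)j}E_j^{1+2/d}.
\]
If $\eps_0$ is small, induction gives $E_j\le2^{-(N+k)dj/2}\eps_0$. Hence $E(3/2)=0$, which contradicts $E(3/2)^{1+2/d}>E(\theta)\ge0$. This proves the claim. The proposition now follows from \eqref{iter} with $\rho=1$ and $h=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: doubling}]
Take $\bar q=(q+2)/2$. For $\delta$ small, $u_{x_0,r}$ is $\delta$-admissible in $\overline{B_2}$ by Remark \ref{rem: adm}, and $|u_{x_0,r}|\le\delta$ there. Proposition \ref{prop: doubling} applies with $\theta=1/2$.
\end{proof}

\section{Unique continuation, and the bound on the vanishing order}\label{sec: ucp}

In this section (H1)--(H3) hold and $u$ solves \eqref{eq}. By Remark \ref{rem: adm}, for every $\bar q\in(q,2)$ and $\delta>0$, the function $u$ is $\delta$-admissible in a small ball around any of its zeros.

\subsection{Absence of dead cores}

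We shall use the known result for constant coefficients \cite{SoWe,SoTe}: \emph{if $\lambda^\pm>0$ are constants, a solution of $-\Delta v=\lambda^+(v^+)^{q-1}-\lambda^-(v^-)^{q-1}$ in a connected open set which vanishes on a non-empty open subset is identically zero.}

\begin{proposition}\label{prop: weak}
If $u$ vanishes on a non-empty open set, then $u\equiv0$ in $\Omega$.
\end{proposition}

\begin{proof}
Suppose not. Since $\Omega$ is connected, there exist a ball $B\Subset\Omega$ where $u=0$, and a point of $\partial B$, say the origin, in no neighborhood of which $u$ vanishes identically. Let $\nu$ be the inner unit normal to $B$ at $0$.

For $r$ small, $u_{r\nu/2,r}$ vanishes in $B_{1/2}$, but not identically in $B_1$. By Proposition \ref{prop: doubling}, it must satisfy $\int_{B_2}|u_{r\nu/2,r}|^q>\eps_0$. Therefore
\begin{equation}\label{lower}
E(r):=\int_{B_r}|u|^q\ge c\,r^d\qquad\text{for every small }r.
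\end{equation}
There exists $r_n\to0^+$ such that $E(4r_n)\le4^{d+1}E(r_n)$, for otherwise $E(r)=O(r^{d+1})$. Let
\[
M_n:=\|u_{0,r_n}\|_{L^q(B_1)},\qquad v_n:=u_{0,r_n}/M_n.
\]
By \eqref{lower} we have $M_n\ge c$. Hence, by \eqref{W1m}, $\{v_n\}$ is bounded in $W^{1,N+1}(B_2)$. Along a subsequence $v_n\to v$ weakly in this space and uniformly, and $M_n^{q-2}\to\mu\in[0,\infty)$. The limit vanishes in $B_2\cap\{x\cdot\nu>0\}$, and $\|v\|_{L^q(B_1)}=1$.

We have $\|r_ng(r_n\cdot)\|_{L^N(B_2)}\to0$. By the Poincar\'e inequality, we can thus suppose that $A(r_n\cdot)$ and $\lambda_0^\pm(r_n\cdot)$ converge in every $L^s(B_2)$, $s<\infty$, to constants $A_\infty>0$ and $\lambda^\pm>0$. In the equation for $v_n$, the terms containing $b$ and $V$ tend to $0$ in $L^1$. So do those with $j\ge1$, because $\sup_{B_{2r_n}}|u|\to0$. It follows that $\dv(A_\infty\nabla v)$ is bounded, and that
\[
-\dv(A_\infty\nabla v)=\mu\big(\lambda^+(v^+)^{q-1}-\lambda^-(v^-)^{q-1}\big)
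\]
in $\{v\ne0\}$. The equation holds also a.e. in $\{v=0\}$, since $v\in W^{2,2}_{\loc}$. After a linear change of variables, we deduce that $v\equiv0$: by the quoted result if $\mu>0$, and by analyticity if $\mu=0$. This is a contradiction.
\end{proof}

\subsection{The sharp vanishing order}

We use an integrated form of the Weiss formula of \cite{SoTe} with $t=2$ and degree $\beta>\gamma$. Since $A$ need not have a limit at the vanishing point, the radial variable is defined through $A(x)$ itself.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $x_0=0$, and suppose that $\cV(u,0)>\gamma$. We show that $u$ vanishes near $0$, which contradicts Proposition \ref{prop: weak}.

Summing over dyadic annuli, we see that $|x|^{-n}|u|^q$ is integrable near $0$ for some $n>d$. Write $n=N-2+2\beta$, so that $\beta>\gamma$, and fix $\bar q\in(q,2)$ with
\begin{equation}\label{beta}
(2-\bar q)\beta>2.
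\end{equation}
We replace $u$ by $u_{0,r}$, with $r$ small. Since $n>d$, we can then assume that $u$ is $\delta$-admissible in $\overline{B_2}$ and that $\int_{B_2}|x|^{-n}|u|^q\le\delta^d$, with $\delta$ as small as we wish.

For $x\in B_1\setminus\{0\}$ we have $\int_{B_{|x|/2}(x)}|u|^q\le C(\delta|x|)^d$. Hence \eqref{sup} gives $|u(x)|\le C(\delta|x|)^\gamma$, that is,
\begin{equation}\label{u small}
|u|\le C\delta\,|x|\,|u|^{q/2}\qquad\text{in }B_1.
\end{equation}
Cover $B_{1/4}\setminus\{0\}$ by balls $B_{|x_i|/4}(x_i)$, centered in it, whose doubles have bounded overlap. Summing \eqref{rh2} and using \eqref{u small}, we obtain
\begin{equation}\label{errors}
\mathcal R:=\int_{B_{1/4}}|x|^{-n}\big(\delta+|x|\,g\big)\,e\le C\delta\int_{B_{1/2}}|x|^{-n}|u|^q<\infty.
\end{equation}

Let $\varrho(x):=\langle A(x)^{-1}x,x\rangle^{1/2}$. Then
\[
\Lambda^{-1/2}|x|\le\varrho\le\Lambda^{1/2}|x|,\qquad\nabla\varrho=\frac{A^{-1}x}{\varrho}+O(|x|\,g).
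\]
Let $s_0=1/(8\sqrt\Lambda)$ and $\zeta(s):=s^{-n}\chi(s)$, where $\chi$ is smooth and non-increasing, $\chi=1$ in $[0,s_0]$, and $\chi=0$ in $[2s_0,\infty)$. Then $\zeta(\varrho)$ vanishes outside $B_{1/4}$, and equals $\varrho^{-n}$ in $B_\theta$, where $\theta:=1/(8\Lambda)$. We choose
\[
X:=\zeta(\varrho)\,x,\qquad\psi:=-\tfrac12\big((N-2)\zeta(\varrho)+\varrho\,\zeta'(\varrho)\big)\ge\beta\,\zeta(\varrho).
\]
These can be used in \eqref{poho} and \eqref{energy}. Indeed, cutting them off in $B_s$ produces errors bounded by $C\int_{B_{2s}}|x|^{-n}e$, which tends to $0$ with $s$ by \eqref{errors}. Up to terms of size $|x|^{1-n}g\,e$, the integrand in \eqref{poho} equals
\[
\zeta Q+\frac{\zeta'}\varrho(x\cdot\nabla u)^2-\Big(\frac Q2-F_u\Big)(N\zeta+\varrho\zeta')=\psi Q+\frac{\zeta'}\varrho(x\cdot\nabla u)^2-2(\psi-\zeta)F_u.
\]
Moreover $|\nabla\psi|+g|\psi|\le C|x|^{-n-1}(1+|x|g)$. Subtracting \eqref{poho} from \eqref{energy}, and using \eqref{u small}, we get
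\[
\int\Big(\psi\,(2F_u-uf_u)-2\zeta F_u-\frac{\zeta'}\varrho(x\cdot\nabla u)^2\Big)\le C\mathcal R.
\]
Since $\zeta'\le0$, the integrand is at least $\big((2-\bar q)\beta-2\big)\zeta F_u$. By \eqref{beta} and \eqref{errors},
\[
\int_{B_\theta}|x|^{-n}|u|^q\le C\delta\int_{B_{1/2}}|x|^{-n}|u|^q.
\]
On the other hand, for $\delta$ small Proposition \ref{prop: doubling} yields
\[
\int_{B_{1/2}\setminus B_\theta}|x|^{-n}|u|^q\le C\int_{B_\theta}|u|^q\le C\int_{B_\theta}|x|^{-n}|u|^q.
\]
If $\delta$ is small enough, the last two inequalities force $u\equiv0$ in $B_\theta$.
\end{proof}

\subsection{Measurable sets and cones}

\begin{proof}[Proof of Theorem \ref{thm: measure}]
Suppose that $|Z(u)|>0$, and let $x_0$ be a density point of $Z(u)$. Set $\mathcal E(r):=\int_{B_r(x_0)}(|u|^q+r^{-2}u^2)$. By H\"older's inequality and \eqref{rh1}, for $r$ small
\[
\mathcal E(r)\le C\,\frac{|B_r(x_0)\setminus Z(u)|^{1/N}}r\,\mathcal E(2r)=o(1)\,\mathcal E(2r).
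\]
Iterating, $\mathcal E(r)=O(r^k)$ for every $k$, against Theorem \ref{thm: main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cone}]
Let $x_0=0$, and let $\nu$ be the unit vector along the axis of $\cC$. There is $\alpha\in(0,1)$ such that $B_{3\alpha s}(s\nu)\subset\cC$ for all small $s>0$. Let
\[
s_j:=(1-\alpha/4)^js_0,\qquad B^j:=B_{\alpha s_j}(s_j\nu).
\]
Then $B_{\alpha s_j/2}(s_j\nu)\subset B^{j+1}$. If $s_0$ is small, Theorem \ref{thm: doubling} applies to every $B^j$, whence
\[
\int_{B^0}|u|^q\le C^j\int_{B^j}|u|^q.
\]
The right hand side tends to $0$, since $\sup_{B^j}|u|=O(s_j^k)$ for every $k$. So $u=0$ in $B^0$, and we conclude by Proposition \ref{prop: weak}.
\end{proof}

\section{Optimality of the Sobolev exponent}\label{sec: example}

The example is radial, and the coefficient oscillates in resonance with the solution. Non-uniqueness caused by a rough coefficient is known for sublinear ordinary differential equations, see \cite{He}. The point here is to keep track of the size of $\nabla a$.

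\begin{proof}[Proof of Theorem \ref{thm: example}]
Let $f(s)=(s^+)^{q-1}-(s^-)^{q-1}$, and let $U\in C^{1,1}(\R)$ be a non-constant periodic solution of
\begin{equation}\label{U}
-\ddot U=f(U),\qquad\frac{\dot U^2}2+\frac{|U|^q}q=1.
\end{equation}
We look for functions $\ell(r)>0$ and $\vartheta(r)$. In what follows $U$ and $\dot U$ are evaluated at $\vartheta$, and
\[
K:=\log\frac1r,\qquad\kappa:=\frac\ell r,\qquad S:=K|U|^q-(N-1).
\]
For $r_0>0$ small, consider for $r\le r_0$ the Cauchy problem
\begin{equation}\label{ode}
\ell'=\frac{\kappa\,S\,\dot U^2}{q\gamma},\qquad\ell\,\vartheta'=1+\kappa\Big(K-\frac Sq\Big)U\dot U,\qquad\ell(r_0)=r_0^2,\quad\vartheta(r_0)=0.
\end{equation}
Its right hand side is locally Lipschitz continuous in $\{r>0,\ \ell>0\}$.

\emph{Step 1) Decay of $\ell$.} Let $c_0>0$ be the mean value of $|U|^q\dot U^2/(q\gamma)$ over a period. Let $\Psi$ be a periodic primitive of $|U|^q\dot U^2/(q\gamma)-c_0$. By \eqref{ode},
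\[
(\log\ell)'=\frac Kr\big(c_0+\dot\Psi(\vartheta)\big)+O\Big(\frac1r\Big),\qquad\ell\vartheta'=1+O(K\kappa),\qquad(K\kappa)'=O\Big(\frac{K^2\kappa}r\Big),
\]
with constants depending only on $N$ and $q$. Therefore, as long as $K^2\kappa\le1$,
\begin{equation}\label{avg}
\big(\log\ell-K\kappa\,\Psi(\vartheta)\big)'=\frac{c_0K+O(1)}r.
\end{equation}
If $r_0$ is small, the right hand side exceeds $2/r$. Integrating from $r$ to $r_0$, we find $\ell\le Cr^2$, and so $K^2\kappa\le Cr\log^2r<1$. By continuation, the solution exists on $(0,r_0]$ and satisfies \eqref{avg} there. Consequently
\[
\log\ell(r)=-\frac{c_0}2\log^2r+O(|\log r|)\qquad\text{as }r\to0^+,
\]
so that $\ell=O(r^k)$ for every $k$. Also $\vartheta'>0$, since $K\kappa\le1/K$ is small.

\emph{Step 2) The equation.} Define
\[
u:=\ell^\gamma U,\qquad P:=\ell^{\gamma-1}\dot U,\qquad a:=\big(1+K\kappa\,U\dot U\big)^{-1}\in[1/2,2].
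\]
By \eqref{ode},
\[
u'=\ell^{\gamma-1}\big(\gamma\ell'U+\dot U\,\ell\vartheta'\big)=\ell^{\gamma-1}\dot U\big(1+K\kappa\,U\dot U\big),
\]
that is, $au'=P$. Using $\gamma-1=q\gamma/2$ and \eqref{U}, we have a.e.
\begin{align*}
\ell^{2-\gamma}P'&=(\gamma-1)\ell'\dot U-f(U)\,\ell\vartheta'\\
&=-f(U)+\kappa\dot U\Big[S\Big(\frac{\dot U^2}2+\frac{|U|^q}q\Big)-K|U|^q\Big]=-f(U)-(N-1)\kappa\dot U.
\end{align*}
Since $f(u)=\ell^{\gamma-2}f(U)$, this reads $P'+(N-1)P/r=-f(u)$. So the radial function $u$ solves $-\dv(a\nabla u)=f(u)$ in $B_{r_0}\setminus\{0\}$. Both $u$ and $u'$ are $O(r^k)$ for every $k$. Hence $u$ extends to a $C^1$ weak solution in $B_{r_0}$ with a zero of infinite order. It is non-trivial because $\ell>0$ and $\vartheta'>0$.

\emph{Step 3) Regularity of $a$.} Set $a(0)=1$. We have
\[
|a'|\le C\big(|(K\kappa)'|+K\kappa\,\vartheta'\big)\le\frac{C\log(1/r)}r,\qquad|a-1|\le C_kr^k\quad\text{for every }k.
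\]
The first bound shows that $a\in W^{1,s}(B_{r_0})$ for every $s<N$. Finally, let $0\le\rho<r\le r_0$ and $k\ge3$. If $r-\rho\ge r^k$, then $|a(r)-a(\rho)|\le2C_k(r-\rho)$. Otherwise $\rho\ge r/2$, and
\[
|a(r)-a(\rho)|\le Cr^{-2}(r-\rho)\le C(r-\rho)^{1-2/k}.
\]
Hence $a\in C^{0,\alpha}(B_{r_0})$ for every $\alpha<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G.~Alessandrini. Strong unique continuation for general elliptic equations in 2D. \emph{J. Math. Anal. Appl.}, 386:669--676, 2012.

\bibitem{AKS} N.~Aronszajn, A.~Krzywicki, and J.~Szarski. A unique continuation theorem for exterior differential forms on Riemannian manifolds. \emph{Ark. Mat.}, 4:417--453, 1962.

\bibitem{ArBa} V.~Arya and A.~Banerjee. Strong backward uniqueness for sublinear parabolic equations. arXiv:2004.12572.

\bibitem{BaMa} A.~Banerjee and R.~Manna. Space like strong unique continuation for sublinear parabolic equations. \emph{J. Lond. Math. Soc.}, 102:205--228, 2020.

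\bibitem{ByWa} S.-S.~Byun and L.~Wang. Elliptic equations with BMO coefficients in Reifenberg domains. \emph{Comm. Pure Appl. Math.}, 57:1283--1310, 2004.

\bibitem{CCKS} L.~Caffarelli, M.~G.~Crandall, M.~Kocan, and A.~\'Swi\c ech. On viscosity solutions of fully nonlinear equations with measurable ingredients. \emph{Comm. Pure Appl. Math.}, 49:365--397, 1996.

\bibitem{DiF} G.~Di~Fazio. $L^p$ estimates for divergence form elliptic equations with discontinuous coefficients. \emph{Boll. Un. Mat. Ital. A (7)}, 10:409--420, 1996.

\bibitem{Es} L.~Escauriaza. $W^{2,n}$ a priori estimates for solutions to fully non-linear equations. \emph{Indiana Univ. Math. J.}, 42:413--423, 1993.

\bibitem{FaSt} E.~B.~Fabes and D.~W.~Stroock. The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations. \emph{Duke Math. J.}, 51:997--1016, 1984.

\bibitem{GaLi} N.~Garofalo and F.-H.~Lin. Monotonicity properties of variational integrals, $A_p$ weights and unique continuation. \emph{Indiana Univ. Math. J.}, 35:245--268, 1986.

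\bibitem{GuRaSc} A.~Guerra, B.~Rai\c t\u a, and M.~Schrecker. Compensation phenomena for concentration effects via nonlinear elliptic estimates. \emph{Ars Inven. Anal.}, 2024.

\bibitem{He} J.~W.~Heidel. Uniqueness, continuation, and nonoscillation for a second order nonlinear differential equation. \emph{Pacific J. Math.}, 32:715--721, 1970.

\bibitem{KoTa} H.~Koch and D.~Tataru. Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients. \emph{Comm. Pure Appl. Math.}, 54:339--360, 2001.

\bibitem{Ma} N.~Mandache. On a counterexample concerning unique continuation for elliptic equations in divergence form. \emph{Math. Phys. Anal. Geom.}, 1:273--292, 1998.

\bibitem{Pl} A.~Pli\'s. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. \emph{Bull. Acad. Polon. Sci.}, 11:95--100, 1963.

\bibitem{RdF} J.~L.~Rubio de Francia. Factorization theory and $A_p$ weights. \emph{Amer. J. Math.}, 106:533--547, 1984.

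\bibitem{Ru} A.~R\"uland. Unique continuation for sublinear elliptic equations based on Carleman estimates. \emph{J. Differential Equations}, 265:6009--6035, 2018.

\bibitem{Se} D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1209--1234, 2018.

\bibitem{Si} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.

\bibitem{SoTe} N.~Soave and S.~Terracini. The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem. \emph{Adv. Math.}, 334:243--299, 2018.

\bibitem{SoTo} N.~Soave and G.~Tortone. On the nodal set of solutions to some sublinear equations without homogeneity. \emph{Arch. Ration. Mech. Anal.}, 248, 2024.

\bibitem{SoWe} N.~Soave and T.~Weth. The unique continuation property of sublinear equations. \emph{SIAM J. Math. Anal.}, 50:3919--3938, 2018.

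\bibitem{Wo} T.~H.~Wolff. A counterexample in a unique continuation problem. \emph{Comm. Anal. Geom.}, 2:79--102, 1994.

\end{thebibliography}

\end{document}
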